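\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\vr}{\varrho}
\newcommand{\vm}{\mathbf m}
\newcommand{\vv}{\mathbf v}
\newcommand{\T}{\mathbb T^d}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\I}{\mathbb I}
\newcommand{\D}{\mathrm d}
\newcommand{\En}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\Q}{\mathcal Q}
\newcommand{\C}{\mathcal C}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Dv}{Div}

\title{Global weak martingale solutions to the compressible Euler equations for every adiabatic exponent}
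\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the isentropic Euler system on the two- or three-dimensional torus, either unforced or driven by a spatially homogeneous additive noise. For every adiabatic exponent $\gamma>1$ and every finite energy datum, vacuum included, we construct a global martingale solution whose paths solve the equations in the sense of distributions. No Young measure or defect measure is involved. The energy balance holds in expectation, and this suffices for pathwise weak--strong uniqueness. The main case is $\gamma>1+2/d$, where the energy of a subsolution is not convex. We treat it by combining a sharp determinant bound for the pressure defect with a randomization which replaces convex combinations of subsolutions.
\end{abstract}

\tableofcontents

\section{Introduction}

Since the work of DiPerna \cite{DP}, measure-valued solutions have served as a substitute for weak solutions of conservation laws when the latter cannot be constructed. Hofmanov\'a, Koley and Sarkar \cite{HKS} developed such a theory for the stochastic compressible Euler equations. They proved existence and weak--strong uniqueness of dissipative measure-valued martingale solutions, and they recorded the existence of global weak solutions for general data as an open problem. We study this problem for the system
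\begin{align}
\D\vr+\dv\vm\,\D t&=0,\label{E1}\\
\D\vm+\dv\Big(\frac{\vm\otimes\vm}{\vr}+\vr^\gamma\I\Big)\D t&=\vr\,\D B,\qquad B=\sum_{k\ge1}K_kW_k,\label{E2}
\end{align}
on $\T=\R^d/\mathbb Z^d$, $d\in\{2,3\}$. Here $\vr$ is the density, $\vm$ is the momentum and $\gamma>1$. The $W_k$ are independent Brownian motions, and the vectors $K_k\in\R^d$ satisfy $|K|^2:=\sum_k|K_k|^2<\infty$. The case $K=0$ is included.

Strong solutions exist locally in time \cite{BM}. Dissipative solutions, in which the momentum equation carries a defect, exist globally \cite{BFH,HKS}; see \cite{GL} for probabilistically strong ones in the incompressible case. Weak solutions can be produced by convex integration, following De Lellis and Sz\'ekelyhidi \cite{DS}; see \cite{F} and, with noise, \cite{BFH2}. For general data these constructions create energy at the initial time, so that weak--strong uniqueness is lost. Admissible weak solutions were obtained for a dense set of data by Chen, Vasseur and Yu \cite{CVY} when $\gamma\le1+2/d$; see also Boutros and Markfelder \cite{BoM}. For the \emph{incompressible} equations, admissible weak solutions for every finite energy datum were constructed very recently in \cite{Inc}.

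The exponent $1+2/d$ marks a real difficulty. Convex integration turns a regular subsolution $(\vr,\vm,S)$, with total momentum flux $S$, into a weak solution with energy
\begin{equation}\label{kappa}
\int_{\T}\Big(\frac12\tr S-\kappa\vr^\gamma\Big)\D x,\qquad \kappa:=\frac d2-\frac1{\gamma-1}.
\end{equation}
For $\gamma\le1+2/d$ this functional is convex. For $\gamma>1+2/d$ it is concave in the density, so an upper bound for it need not survive weak limits, mollification or convex combination. Nor can one expect to approximate an arbitrary measure-valued solution by weak ones \cite{CFKW,GW}.

Our main result is that, for all $\gamma>1$ and all finite energy data, there is a weak martingale solution which satisfies the energy balance in expectation. This is the type of energy condition used for statistical solutions \cite{Fo,FLM}. It forces almost every path to coincide with the strong solution as long as the latter exists. The proof has three ingredients.

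First, we lower the energy \eqref{kappa} by using oscillations of the density. Serre's compensated integrability \cite{S} limits the mean pressure that such oscillations can carry. An explicit array of compressed droplets, held in place by uniaxial stresses, attains this limit. The resulting \emph{relaxed energy} is bounded by the initial energy along limits of approximate solutions, and it is nearly attained by smooth subsolutions. Semicontinuity of the determinant was studied by De Rosa, Serre and Tione \cite{DST} and by Skipper and Wiedemann \cite{SW}, and our Lemma~\ref{usc} is a variant of their results for bounded measures. For recent applications of Serre's inequality to viscous fluids, see \cite{HPZ,LZ}.

Second, the approximation by smooth subsolutions costs extra energy. The excess is small only in $L^1$ in time. A random reparametrization of time makes it small in expectation at every instant.

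Third, the excess has to be paid for. A relaxed solution is an exact one until it first loses energy. Arbitrarily soon afterwards it can be restarted with strictly less energy. The restarted solutions cannot be averaged, since the relaxed energy is not convex, so we choose one of them at random. The expected saving is positive at all later times and covers the excess.

The result has two limitations. We do not prove the energy inequality for individual paths, whose energy may exceed the mean. We also do not treat the general Nemytskij noise of \cite{HKS}. Our noise is the additive part of the one used there for the low Mach number limit, and all the work lies in the case $K=0$.

Section~\ref{frame} contains the framework and the main results. Relaxed solutions are constructed in Section~\ref{relax} and approximated by smooth subsolutions in Section~\ref{smooth}. Existence is proved in Section~\ref{exist}, and weak--strong uniqueness in Section~\ref{ws}.

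\section{Mathematical Framework and Main Results}\label{frame}

Fix $T>0$. For $U=(\vr,\vm)$ with $\vr\ge0$ we put
\[
\F(U)=\frac{\vm\otimes\vm}{\vr}+\vr^\gamma\I,\qquad
\En(U)=\int_{\T}\Big(\frac{|\vm|^2}{2\vr}+\frac{\vr^\gamma}{\gamma-1}\Big)\D x .
\]
On vacuum, $|\vm|^2/\vr$ is $0$ if $\vm=0$ and $+\infty$ otherwise. The initial datum $U_0=(\vr_0,\vm_0)$ is any pair with
\[
E_0:=\En(U_0)<\infty,\qquad M:=\int_{\T}\vr_0\,\D x>0 .
\]
We write $\|\cdot\|$ for the norm of $H^{-3}(\T)$, which contains $L^1$ and the first derivatives of finite measures. The functional $\En$ is lower semicontinuous for this norm. Inequalities between symmetric matrices are understood in the sense of quadratic forms.

\subsection{Weak solutions}

A \emph{weak solution of the unforced system} is a path $U\in C([0,T];H^{-3})$ with $\sup_t\En(U(t))<\infty$ which solves \eqref{E1}--\eqref{E2}, with $B=0$, in the sense of distributions. It is then weakly continuous in $L^\gamma\times L^{2\gamma/(\gamma+1)}$.

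\begin{Definition}\label{mart}
A \emph{weak martingale solution} with datum $U_0$ consists of a stochastic basis, a cylindrical Wiener process $W=(W_k)$ on it, and an adapted process $U$ with paths in $C([0,T];H^{-3})$. We require that $\E\sup_t\En(U(t))<\infty$ and that, almost surely, for all $t$ and all smooth $\phi,\varphi$,
\begin{align*}
\int_{\T}(\vr(t)-\vr_0)\phi\,\D x&=\int_0^t\!\!\int_{\T}\vm\cdot\nabla\phi\,\D x\,\D s,\\
\int_{\T}(\vm(t)-\vm_0)\cdot\varphi\,\D x&=\int_0^t\!\!\int_{\T}\F(U):\nabla\varphi\,\D x\,\D s+\int_0^t\Big(\int_{\T}\vr\varphi\,\D x\Big)\cdot\D B .
\end{align*}
The solution is \emph{admissible in the mean} if
\begin{equation}\label{mean}
\E\,\En(U(t))\le E_0+\tfrac12M|K|^2t\qquad\text{for all }t\in[0,T].
\end{equation}
\end{Definition}

For a continuous path $b$ in $\R^d$ define
\[
(\mathcal T_bU)(t,x)=\big(\vr,\ \vm+\vr\,b(t)\big)\Big(t,\,x-\int_0^tb\,\D s\Big).
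\]
By It\^o's product rule, $\mathcal T_BU$ solves \eqref{E1}--\eqref{E2} if and only if $U$ solves the unforced system. In that case
\begin{equation}\label{gal}
\En(\mathcal T_BU(t))=\En(U(t))+B(t)\cdot\int_{\T}\vm_0\,\D x+\tfrac12M|B(t)|^2 .
\end{equation}

\subsection{Subsolutions and the relaxed energy}

A \emph{subsolution} is a triple $Z=(\vr,\vm,S)$ with the following properties. The path $U=(\vr,\vm)$ is continuous in $H^{-3}$ and has bounded energy. The map $t\mapsto S(t)$ is bounded and weak-$*$ measurable, with values in the symmetric matrix-valued measures on $\T$. Finally,
\begin{equation}\label{lin}
\partial_t\vr+\dv\vm=0,\qquad\partial_t\vm+\dv S=0,
\end{equation}
and $R:=S-\F(U)\,\D x\ge0$. We call $Z$ \emph{strict} if, for $t>0$, it is smooth with $\vr>0$ and $R>0$. We put
\[
\K[Z](t)=\tfrac12\tr S(t)(\T)-\kappa\int_{\T}\vr^\gamma\,\D x=\En(U(t))+\tfrac12\tr R(t)(\T).
\]

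Let $\C$ be the closed convex set of states $z=(\vr,\vm,S)$ with $\vr\ge0$ and $S\ge\F(\vr,\vm)$. For $z\in\C$ with $\vr>0$ let $\Sigma=S-\vm\otimes\vm/\vr$. If $\kappa>0$, define
\begin{equation}\label{Pi}
\Pi(z)=\min\Big\{\lambda_{\min}(\Sigma),\ \big(\vr^\gamma(\det\Sigma)^{\gamma-1}\big)^{\frac1{1+d(\gamma-1)}}\Big\},
\end{equation}
and set $\Pi(z)=0$ when $\vr=0$. If $\kappa\le0$, define $\Pi(z)=\vr^\gamma$. In both cases $\Pi\ge\vr^\gamma$, and $\Pi$ is nondecreasing in $S$ and continuous where $\vr>0$. Denoting by $S^a$ the density of the absolutely continuous part of $S$, we define the \emph{relaxed energy}
\[
\Q[Z](t)=\tfrac12\tr S(t)(\T)-\kappa\int_{\T}\Pi(\vr,\vm,S^a)\,\D x .
\]
Since $\Pi\le\frac1d\tr\Sigma$, we have
\begin{equation}\label{coer}
\Q[Z](t)\ge\En(U(t))+c\,\tr R(t)(\T),\qquad c=\min\Big\{\frac12,\frac1{d(\gamma-1)}\Big\}.
\end{equation}

\begin{Definition}
A \emph{relaxed solution} with datum $U_0$ is a subsolution on $[0,\infty)$ with $U(0)=U_0$ and $\Q[Z](t)\le\En(U_0)$ for a.e.\ $t$.
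\end{Definition}

For constant $b$, the boost $\mathcal T_b$ acts on $S$ by $S\mapsto S+b\otimes\vm+\vm\otimes b+\vr\,b\otimes b$. It preserves \eqref{lin}, $\C$ and $\Pi$, and it changes $\En$, $\K$ and $\Q$ by the same constant.

\subsection{Results from the literature}

\begin{Proposition}[{\cite[Section 3]{BFH}}]\label{diss}
For every $U_0$ of finite energy there is a subsolution on $[0,\infty)$ with $U(0)=U_0$, with $\En(U(t))\le\En(U_0)$ for all $t$, and with
\[
\tr R(t)(\T)\le C(d,\gamma)\big(\En(U_0)-\En(U(t))\big)\quad\text{for a.e.\ }t .
\]
\end{Proposition}

This is the dissipative solution of \cite{BFH}, with its oscillation and concentration defects collected in $R$.

\begin{Proposition}[{\cite[Theorem 13.2.1]{F}}]\label{ci}
Let $Z$ be a subsolution which is continuous on $[a,b]\times\T$, with $\vr>0$ and $R>0$ there. Then there is a bounded, divergence-free $\vv\in C_w([a,b];L^2)$ with $\vv(a)=\vv(b)=0$ such that $(\vr,\vm+\vv)$ is a weak solution of the unforced system and $\En(\vr,\vm+\vv)=\K[Z]$ for a.e.\ $t$.
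\end{Proposition}

In the notation of \cite{F}, one takes $\mathbf h=\vm$, $r=\vr$, $\mathbb H=\frac1d(\tr S)\I-S$ and $e=\frac12(\tr S-d\vr^\gamma)$. The condition $R>0$ says that the zero field is a subsolution in the sense of that paper.

We also use Serre's inequality \cite{S}. If $A\in C_c^\infty(\R^n)$ takes values in the positive semidefinite matrices, then
\begin{equation}\label{serre}
\int(\det A)^{\frac1{n-1}}\le c_n\Big(\int|\Dv A|\Big)^{\frac n{n-1}} .
\end{equation}

\subsection{Statements of main results}

\begin{Theorem}[Existence]\label{T1}
Let $d\in\{2,3\}$, $\gamma>1$, and let $U_0$ have finite energy. Then \eqref{E1}--\eqref{E2} has a weak martingale solution with datum $U_0$ which is admissible in the mean. More precisely, for every $t\in[0,T]$,
\begin{equation}\label{cond}
\E\big[\En(U(t))\,\big|\,W\big]\le E_0+\int_0^t\Big(\int_{\T}\vm\,\D x\Big)\cdot\D B+\tfrac12M|K|^2t\quad\text{a.s.},
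\end{equation}
with equality for a.e.\ $t$.
\end{Theorem}

\begin{Theorem}[Approximation]\label{T2}
Let $K=0$, let $(\bar U,\bar S)$ be any relaxed solution with datum $U_0$, and let $\ep>0$. Then the solution of Theorem~\ref{T1} can be chosen so that $\sup_{t\le T}\|U(t)-\bar U(t)\|\le\ep$ with probability at least $1-\ep$.
\end{Theorem}

\begin{Theorem}[Weak--strong uniqueness]\label{T3}
Let $U$ be a weak martingale solution which is admissible in the mean. Let $(r,rV)$ be a solution with the same datum and the same noise, defined up to a stopping time $\mathfrak t\le T$. Assume that, almost surely, $r>0$ and $(r,V)$ is continuous on $[0,\mathfrak t]\times\T$ and uniformly Lipschitz in $x$. Then $U=(r,rV)$ on $[0,\mathfrak t]$ almost surely.
\end{Theorem}

\begin{Remark}
For $K=0$, Theorem~\ref{T1} provides a probability measure on the weak solutions with datum $U_0$, under which the mean energy equals $E_0$ for a.e.\ $t$. In general, the law of $U(t,x)$ conditioned on $W$ is a dissipative measure-valued solution in the sense of \cite{HKS}. It is adapted to $W$, and all its defect measures vanish.
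\end{Remark}

\section{Existence of Relaxed Solutions}\label{relax}

We begin with a semicontinuity lemma. As in \cite{S}, the test function solves a Monge--Amp\`ere equation.

\begin{Lemma}\label{usc}
Let $A_j$ be positive semidefinite matrix-valued measures on an open subset of $\R^n$, with $\Dv A_j=0$ and $A_j\overset*\rightharpoonup A$. Let $f_j\overset*\rightharpoonup f$ in $L^\infty$, with $0\le f_j\le(\det A_j^a)^{1/(n-1)}$. Then $f\le(\det A^a)^{1/(n-1)}$ a.e.
\end{Lemma}

\begin{proof}
Almost every point is a Lebesgue point of $f$ and $A^a$ at which the singular part of $A$ has density zero. We rescale about such a point and take a diagonal sequence. This reduces the claim to the case where $A$ and $f$ are constant and the convergences hold on every ball. We may assume $f>0$.

Let $H>0$ be a symmetric matrix with $\det H=f$. Put $O=\{w:Hw\cdot w<1\}$ and $\varphi(w)=\frac12(Hw\cdot w-1)$. Let $\varphi_j$ be the convex Alexandrov solution of $\det D^2\varphi_j=f_j$ in $O$ with zero boundary values. By stability of such solutions \cite[Chapter 2]{Fi}, $\varphi_j\to\varphi$ locally uniformly. Since $\varphi$ is $C^1$, convexity gives $\nabla\varphi_j\to\nabla\varphi$ in $L^\infty_{\rm loc}(O)$. The absolutely continuous part $\nabla^2\varphi_j$ of the measure $D^2\varphi_j$ satisfies $\det\nabla^2\varphi_j=f_j$ a.e.\ \cite[Section 4]{Mc}.

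Take $0\le\chi\in C_c^\infty(O)$ with $\int\chi=1$, and let $A_j^\eta$ be a mollification of $A_j$. Integrating by parts twice, we get
\[
\int\chi A_j^\eta:\D D^2\varphi_j=-\int\nabla\chi\cdot A_j^\eta\nabla\varphi_j\le\int\chi A_j^\eta:H+C\|\nabla\varphi_j-\nabla\varphi\|_{L^\infty(\operatorname{supp}\chi)} .
\]
On the left we discard the singular parts, which contribute nonnegative terms, and apply Fatou's lemma as $\eta\to0$. The lower limit is at least
\[
\int\chi A_j^a:\nabla^2\varphi_j\ge n\int\chi(f_j\det A_j^a)^{1/n}\ge n\int\chi f_j .
\]
Letting $j\to\infty$ gives $nf\le A:H$. The infimum of $A:H$ over all admissible $H$ is $n(f\det A)^{1/n}$, and the claim follows.
\end{proof}

\begin{Proposition}\label{comp}
Let $Z_j$ be subsolutions on $[0,\infty)$ with datum $U_0$. Assume that $\En(U_j(t))\le E_0$ and $\operatorname{ess\,sup}_t\tr R_j(t)(\T)\to0$. Then a subsequence converges to a relaxed solution with datum $U_0$.
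\end{Proposition}

\begin{proof}
Along a subsequence, $U_j\to U$ in $H^{-3}$ locally uniformly in time, and $S_j\overset*\rightharpoonup S$. The limit satisfies \eqref{lin}. Consider the space-time tensors
\[
A_j=\begin{pmatrix}\vr_j&\vm_j^{\mathsf T}\\ \vm_j&S_j\end{pmatrix},
\]
extended periodically in $x$. They are positive semidefinite and divergence-free, and $(\det A_j^a)^{1/d}\ge\vr_j^{\gamma+1/d}$. We apply \eqref{serre} with $n=d+1$ to $\chi A_j^\eta$, where $\chi$ is a cut-off function, and let $\eta\to0$. This bounds $\vr_j$ in $L^{\gamma+1/d}_{\rm loc}((0,\infty)\times\T)$. We may therefore assume that $\vr_j^\gamma\rightharpoonup\pi$ in $L^1_{\rm loc}$, and $\pi\ge\vr^\gamma$ by convexity.

For $\xi\in\R^d$ and $a\in\R$ we have $\xi\cdot(S_j-\vr_j^\gamma\I)\xi\ge2a\,\vm_j\cdot\xi-a^2\vr_j$. Passing to the limit and optimizing in $a$, we obtain
\begin{equation}\label{b1}
S\ge\Big(\frac{\vm\otimes\vm}{\vr}+\pi\I\Big)\D x .
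\end{equation}
Thus $Z=(U,S)$ is a subsolution. Since $\K[Z_j]\le E_0+o(1)$,
\begin{equation}\label{b2}
\tfrac12\tr S(t)(\T)-\kappa\int_{\T}\pi\,\D x\le E_0\quad\text{for a.e.\ }t .
\end{equation}
If $\kappa\le0$, this gives $\Q[Z]\le E_0$.

Let $\kappa>0$. It suffices to show that $\pi\le\Pi(\vr,\vm,S^a)$. For $\Lambda\in\mathbb N$ put $r_j=\min\{\vr_j,\Lambda\}$. Along a subsequence, let $\pi_\Lambda$ and $f_\Lambda$ be the weak limits of $r_j^\gamma$ and $r_j^{\gamma+1/d}$. With $\theta=\frac{d(\gamma-1)}{1+d(\gamma-1)}$ we have
\[
r_j^\gamma\le\vr_j^{1-\theta}\big(r_j^{\gamma+1/d}\big)^\theta .
\]
The function $(a,b)\mapsto a^{1-\theta}b^\theta$ is concave, so $\pi_\Lambda\le\vr^{1-\theta}f_\Lambda^\theta$. In particular $\pi_\Lambda=0$ where $\vr=0$. Where $\vr>0$, Lemma~\ref{usc} gives $f_\Lambda\le(\vr\det\Sigma)^{1/d}$, with $\Sigma=S^a-\vm\otimes\vm/\vr$. Hence
\[
\pi_\Lambda^{1+d(\gamma-1)}\le\vr^\gamma(\det\Sigma)^{\gamma-1}.
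\]
By the higher integrability, $\pi_\Lambda\to\pi$ in $L^1_{\rm loc}$ as $\Lambda\to\infty$. Moreover, \eqref{b1} gives $\pi\le\lambda_{\min}(\Sigma)$. This proves $\pi\le\Pi$.
\end{proof}

\begin{Proposition}\label{relex}
Every datum of finite energy has a relaxed solution.
\end{Proposition}

\begin{proof}
Fix $\eta>0$ and follow a subsolution from Proposition~\ref{diss} until the first time at which $\En(U(t))\le\En(U_0)-\eta$. By lower semicontinuity, the set of such times is closed, and it does not contain $0$. At that first time, restart from the current state and repeat the procedure. There are at most $E_0/\eta$ restarts. The concatenation is a subsolution with $\En(U(t))\le E_0$ and $\tr R(t)(\T)\le C\eta$ for a.e.\ $t$. Now let $\eta\to0$ and apply Proposition~\ref{comp}.
\end{proof}

\section{Approximation by Strict Subsolutions}\label{smooth}

\subsection{Two auxiliary results}

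The defect $R$ must stay nonnegative, so errors cannot be removed by an arbitrary inverse divergence. The next lemma provides a positive one.

\begin{Lemma}\label{rods}
Let $f\in C^\infty(\T;\R^d)$ have mean zero, and let $\eta>0$. There is a smooth, positive definite field $N$ with
\[
\dv N=f,\qquad\int_{\T}\tr N\,\D x\le C(d)\big(\|f\|_{L^1}+\eta\big).
\]
If $f$ and $\eta$ depend smoothly on parameters, then so does $N$.
\end{Lemma}

\begin{proof}
We average the component $f_i$ successively in all variables, starting with $x_i$. Telescoping gives $f_i=\sum_jg_{ij}$, where $g_{ij}$ has mean zero in $x_j$ and $\|g_{ij}\|_{L^1}\le2\|f_i\|_{L^1}$. For $j\ne i$, the function $g_{ij}$ does not depend on $x_i$, and we write
\[
g_{ij}e_i=\tfrac12g_{ij}(e_i+e_j)+\tfrac12g_{ij}(e_i-e_j).
\]
Thus $f$ is a finite sum of terms $g\xi$ with $\xi\in\mathbb Z^d$ and $\int_0^1g(x+r\xi)\,\D r=0$. To each term we assign the field
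\[
\Big(\int_0^1\big(\sqrt{g^2+\eta^2}+rg\big)(x+r\xi)\,\D r\Big)\,\xi\otimes\xi .
\]
The scalar factor is positive, and its derivative along $\xi$ equals $g$. So the field has divergence $g\xi$. Let $N$ be the sum of these fields. It is positive definite because all the directions $e_i$ occur.
\end{proof}

The next lemma shows that \eqref{Pi} is sharp. The pattern is the equality case of the Loomis--Whitney inequality, which is contained in Serre's inequality for diagonal tensors \cite{S}.

\begin{Lemma}\label{drop}
Let $\kappa>0$, let $z_*=(\vr_*,\vm_*,S_*)$ lie in the interior of $\C$, and let $\pi<\Pi(z_*)$. There is a smooth map $Y:\R^d\to\operatorname{int}\C$, periodic with respect to a rotated copy of $\mathbb Z^d$, with the following properties.
\begin{enumerate}
\item[(a)] The mean of $Y$ is $z_*$. If $r$ is the density component of $Y$, the mean of $r^\gamma$ exceeds $\pi$.
\item[(b)] For every $\chi\in C_c^\infty(\R^{1+d})$ there are smooth solutions $w_\lambda$ of \eqref{lin}, supported in $\operatorname{supp}\chi$, such that, uniformly as $\lambda\to\infty$,
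\[
w_\lambda=\chi(t,x)\Big(Y\big(\lambda(x-t\vm_*/\vr_*)\big)-z_*\Big)+O(\lambda^{-1}).
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
After a boost and a rotation we may assume that $\vm_*=0$ and $S_*=\operatorname{diag}(s_1,\dots,s_d)$. Choose $q$ with $\max\{\pi,\vr_*^\gamma\}<q<\Pi(z_*)$, and put $\theta=(\vr_*^\gamma/q)^{1/(\gamma-1)}<1$. By \eqref{Pi}, we have $q/s_i<1$ and $\prod_i(q/s_i)<\theta$. Hence there are $\theta_i\in(q/s_i,1)$ with $\prod_i\theta_i=\theta$.

Let $h_i$ be the $1$-periodic extension of $\theta_i^{-1}\mathbf 1_{[0,\theta_i]}$, and define
\[
r(y)=\vr_*\prod_jh_j(y_j),\qquad
\Theta_i(y)=\frac q{\theta_i}\prod_{j\ne i}h_j(y_j)+s_i-\frac q{\theta_i}.
\]
The means of $r$ and $\Theta_i$ are $\vr_*$ and $s_i$, and $\Theta_i$ does not depend on $y_i$. In the unit cube, $r^\gamma$ equals $q/\theta$ on the box $\prod_j[0,\theta_j]$ and vanishes elsewhere. Thus $r^\gamma$ has mean $q$, and
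\[
\Theta_i\ge r^\gamma+s_i-q/\theta_i .
\]
We convolve $r$ and $\Theta_i$ with a narrow Gaussian and keep the notation. By Jensen's inequality the last bound persists. Now $r>0$, and the mean of $r^\gamma$ still exceeds $\pi$. Hence $Y=(r,0,\operatorname{diag}\Theta_i)$ satisfies (a).

Choose periodic functions $a$ and $a_i$ with $\Delta a=r-\vr_*$ and $\Delta a_i=\Theta_i-s_i$, where $a_i$ does not depend on $y_i$. Put $\psi=\lambda^{-2}\chi\,a(\lambda x)$ and $\psi_i=\lambda^{-2}\chi\,a_i(\lambda x)$. For $i\ne j$, the Airy tensor
\[
\mathcal A_{ij}\phi=\partial_j^2\phi\,e_i\otimes e_i-\partial_i\partial_j\phi\,(e_i\otimes e_j+e_j\otimes e_i)+\partial_i^2\phi\,e_j\otimes e_j
\]
is divergence-free for every $\phi$. Therefore
\[
w_\lambda=\Big(\Delta\psi,\ -\nabla\partial_t\psi,\ \partial_t^2\psi\,\I+\sum_i\sum_{j\ne i}\mathcal A_{ij}\psi_i\Big)
\]
solves \eqref{lin}. The terms of order one are those in which two spatial derivatives fall on $a$ or $a_i$. They add up to $\chi\,(Y(\lambda x)-z_*)$, which proves (b).
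\end{proof}

\subsection{A random family of strict subsolutions}

In this subsection $C$ denotes constants which depend only on $d$, $\gamma$ and $E_0$.

\begin{Proposition}\label{fam}
Let $Z$ be a subsolution on $[0,\infty)$ with positive mass and zero total momentum. Assume that $\Q[Z](t)\le e(t)\le E_0$ for a.e.\ $t$, where $e$ is nonincreasing. Let $\delta$ be continuous and positive on $(0,T]$, and let $\ep>0$. Then there are strict subsolutions $Z^\omega$ on $[0,T]$, $\omega\in[0,1]$, which are jointly smooth in $(\omega,t,x)$ for $t>0$ and satisfy $U^\omega(0)=U(0)$,
\begin{equation}\label{f1}
\int_{\T}\tr S^\omega(t)\,\D x\le C,\qquad\|U^\omega(t)-U(t)\|\le\ep,
\end{equation}
and
\begin{equation}\label{f2}
\int_0^1\K[Z^\omega](t)\,\D\omega\le e(t)+\delta(t)\qquad\text{for all }t\in(0,T].
\end{equation}
\end{Proposition}

\begin{proof}
We call $\ell\in C^\infty((0,2T])$ a \emph{scale} if $\ell$, $\ell'$ and $\ell''$ are positive and at most $\min\{t,1\}$. Suppose that $\eta$ is bounded away from zero on compact subsets of $(0,2T]$. Then there is a scale with $\ell,\ell',\ell''\le\eta$. Indeed, choose a smooth function with
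\[
0<\ell''(t)\le(1+2T)^{-2}\min\Big\{t,1,\inf_{[t,2T]}\eta\Big\}
\]
and integrate twice from $0$.

Fix a scale $s$ with $s,s',s''\le\min\{\delta,\ep\}/C_1$ on $(0,T]$. The large constant $C_1=C_1(d,\gamma,E_0)$ is chosen in Step 3. For $i\ge0$ let $J_i=[2^{-i}T,2^{1-i}T]$ and
\[
\ep_i=\tfrac18\min\big\{s(t)\delta(t):\ 0<t\le T,\ [t,2t]\cap J_i\ne\emptyset\big\}>0 .
\]
By \eqref{coer}, both $\En(U(t))$ and $\tr S(t)(\T)$ are bounded by $C$.

\medskip\noindent\textbf{Step 1: smoothing.}
Let $\ell$ be a scale. For $\zeta\in[0,1]$ and $y\in\R^d$ put $\alpha=1+\zeta\ell'(t)$ and $b=\ell'(t)y$. Define
\begin{equation}\label{move}
\vr^\sharp=\vr,\qquad\vm^\sharp=\alpha\vm+\vr b,\qquad S^\sharp=\alpha^2S+\alpha(b\otimes\vm+\vm\otimes b)+\vr\,b\otimes b,
\end{equation}
where $\vr,\vm,S$ are evaluated at $(t+\zeta\ell(t),\,x-\ell(t)y)$. The chain rule gives, in the sense of distributions,
\begin{equation}\label{force}
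\partial_t\vr^\sharp+\dv\vm^\sharp=0,\qquad\partial_t\vm^\sharp+\dv S^\sharp=\ell''(\zeta\vm+\vr y).
\end{equation}
Moreover, since $\alpha\ge1$,
\[
S^\sharp-\frac{\vm^\sharp\otimes\vm^\sharp}{\vr^\sharp}=\alpha^2\Big(S-\frac{\vm\otimes\vm}{\vr}\Big)\ge\vr^\gamma\I .
\]

We average \eqref{move} over $\zeta$, with a smooth probability density supported in $(0,1)$, and over $y$, with the standard Gaussian density. The average is smooth for $t>0$ and has positive density. It takes values in $\C$, because $\C$ is convex. The averaged right-hand side of the momentum equation in \eqref{force} has spatial mean zero, and its $L^1_x$ norm is at most $C\ell''$. We cancel it by adding to the stress the field given by Lemma~\ref{rods} with $\eta=\ell''$. The result is a strict subsolution $Z_1$ on $[0,2T]$ with zero total momentum, which satisfies
\[
\int_{\T}\tr S_1\,\D x\le C,\qquad\|U_1(t)-U(t)\|\le C(\ell+\ell')(t).
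\]
The last bound holds because $U$ is Lipschitz in time with values in $H^{-3}$. In particular $U_1(0)=U(0)$.

We claim that, for each $i$,
\begin{equation}\label{s1}
\int_{J_i}\big(\Q[Z_1]-\Q[Z]\big)^+\D t\to0\qquad\text{as }\sup_{J_i}(\ell+\ell'+\ell'')\to0 .
\end{equation}
The map $t\mapsto t+\zeta\ell(t)$ has derivative at least $1$. Hence our averaging operators are uniformly bounded in $L^1$, and they converge strongly to the identity, as one checks on continuous functions. It follows that $\int_{\T}\tr S_1\,\D x\to\tr S(t)(\T)$ in $L^1(J_i)$.

If $\kappa\le0$, Jensen's inequality bounds $\int_{\T}\vr_1^\gamma\,\D x$ by the corresponding time average of $\int_{\T}\vr^\gamma\,\D x$, and \eqref{s1} follows. If $\kappa>0$, let $z=(\vr,\vm,S^a)$, and let $z_1$ be the average of \eqref{move} with $S^a$ in place of $S$. Then $z_1\in\C$ and $z_1\to z$ in $L^1(J_i\times\T)$. By monotonicity, $\Pi(Z_1)\ge\Pi(z_1)$. Since $\Pi$ is continuous where $\vr>0$ and vanishes where $\vr=0$, we have $(\Pi(z)-\Pi(z_1))^+\to0$ in measure. This function is dominated by $\Pi(z)\in L^1$, and \eqref{s1} follows again.

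We fix $\ell$ so that the integral in \eqref{s1} is at most $\ep_i$ for every $i$, and so that $\|U_1(t)-U(t)\|\le\ep/3$.

\medskip\noindent\textbf{Step 2: insertion of droplets.}
We construct a strict subsolution $Z_2$ on $[0,2T]$ such that
\begin{equation}\label{s2}
\int_{J_i}\big(\K[Z_2]-\Q[Z_1]\big)^+\D t\le\ep_i,\quad\int_{\T}\tr S_2\,\D x\le C,\quad\|U_2(t)-U_1(t)\|\le\tfrac\ep3\min\{t,1\}.
\end{equation}
If $\kappa\le0$ we take $Z_2=Z_1$. Let $\kappa>0$, and fix $i$ and $\eta>0$. The image of $J_i\times\T$ under $Z_1$ is a compact subset of $\operatorname{int}\C$. For each $z_*$ in this image, let $Y$ be given by Lemma~\ref{drop} with $\pi=\Pi(z_*)-\eta$. By convexity of $\operatorname{int}\C$ and continuity, $z_*$ has a neighbourhood on which the following hold.
\begin{itemize}
\item The states $z+\vartheta(Y(y)-z_*)$, with $\vartheta\in[0,1]$ and $y\in\R^d$, lie in a fixed compact subset of $\operatorname{int}\C$.
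\item The mean over $y$ of $(\vr+r(y)-\vr_*)^\gamma$ exceeds $\Pi(z)-2\eta$, where $\vr$ is the density of $z$.
\end{itemize}
Partition $J_i\times\T$ into finitely many small boxes, each of which is mapped by $Z_1$ into one of these neighbourhoods. In each box choose a cut-off $0\le\chi\le1$, supported in its interior, and add the corresponding $w_\lambda$ to $Z_1$. Let $G$ be the set on which one of the cut-offs equals $1$.

For large $\lambda$, the sum $Z_2$ takes values in $\operatorname{int}\C$. By periodic averaging in $x$, as $\lambda\to\infty$ and uniformly in $t\in J_i$,
\[
\|U_2-U_1\|\to0,\qquad\int_{\T}\tr(S_2-S_1)\,\D x\to0,\qquad
\int_{\T}\vr_2^\gamma\,\D x\ge\int_{\T}\mathbf 1_G\,\Pi(Z_1)\,\D x-2\eta-o(1).
\]
We choose first $\eta$ small, then the complement of $G$ of small measure, and then $\lambda$ large. This gives \eqref{s2} on $J_i$. The perturbations belonging to different $i$ have disjoint supports, so \eqref{s2} holds for all $i$. The total momentum is still zero, because it is conserved and $U_2(0)=U(0)$.

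The interval $[t,t+s(t)]$ lies in $[t,2t]$, so it is covered by at most two of the $J_i$. Since $e$ is nonincreasing, \eqref{s1}, \eqref{s2} and the choice of $\ep_i$ yield
\begin{equation}\label{s3}
\frac1{s(t)}\int_t^{t+s(t)}\K[Z_2]\,\D\tau\le e(t)+\tfrac12\delta(t),\qquad0<t\le T .
\end{equation}

\medskip\noindent\textbf{Step 3: random change of time.}
For $\omega\in[0,1]$ put $\tau=t+\omega s(t)$ and $\alpha=1+\omega s'(t)$. Define
\[
Z^\omega(t)=\big(\vr_2(\tau),\ \alpha\vm_2(\tau),\ \alpha^2S_2(\tau)+N^\omega(t)\big),
\]
where $N^\omega$ is given by Lemma~\ref{rods} with $f=-\omega s''(t)\vm_2(\tau)$ and $\eta=s''(t)$. As in \eqref{force}, $Z^\omega$ is a strict subsolution. It satisfies
\[
\K[Z^\omega](t)\le\K[Z_2](t+\omega s(t))+C(s'+s'')(t),\qquad\|U^\omega(t)-U_2(t)\|\le C(s+s')(t).
\]
These constants do not depend on $s$. We integrate the first inequality over $\omega$ and use \eqref{s3}. For $C_1$ large enough, we obtain \eqref{f1} and \eqref{f2}.
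\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{exist}

We first treat $K=0$. After a constant boost we may assume that $\int_{\T}\vm_0\,\D x=0$. Let $\bar Z=(\bar U,\bar S)$ be a relaxed solution with datum $U_0$; one exists by Proposition~\ref{relex}. Let $0<\ep<1$.

\medskip\noindent\textbf{Step 1: the first loss of energy.}
By \eqref{coer} and lower semicontinuity, $\beta(t):=E_0-\En(\bar U(t))\ge0$ for all $t$. Put
\[
T_*=\inf\{t\ge0:\beta(t)>0\}.
\]
By \eqref{coer} again, $\bar S=\F(\bar U)$ for a.e.\ $t<T_*$. Thus $\bar U$ is a weak solution on $[0,T_*]$, with energy $E_0$ for $t<T_*$. If $T_*\ge T$, we take $U=\bar U$.

Assume from now on that $T_*<T$. Choose $t_n\ge T_*$, $n\ge1$, with $t_n\to T_*$ and $\beta_n:=\beta(t_n)>0$. Let $Z_n$ follow $\bar Z$ on $[0,t_n]$, and continue it by a relaxed solution with datum $\bar U(t_n)$. Then $Z_n$ is a subsolution, and
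\[
\Q[Z_n](t)\le e_n(t):=E_0-\beta_n\mathbf 1_{\{t>t_n\}}\quad\text{for a.e.\ }t .
\]
We also set $Z_0=\bar Z$ and $e_0=E_0$.

\medskip\noindent\textbf{Step 2: the energy budget.}
Let $q_0=1-\ep$ and $q_n=2^{-n}\ep$ for $n\ge1$. The function
\[
g(t)=\sum_{n\ge1}q_n\beta_n\mathbf 1_{\{t>t_n\}}
\]
is nondecreasing, and it is positive for every $t>T_*$. Therefore $\delta(t)=T^{-1}\int_{T_*}^tg\,\D\tau$ is continuous and satisfies $0<\delta\le g$ on $(T_*,T]$.

We apply Proposition~\ref{fam} to each $Z_n$, with initial time $T_*$, with $e_n$, with this $\delta$, and with $\ep/2$ in place of $\ep$. We obtain strict subsolutions $Z_n^\omega$ on $[T_*,T]$, all starting from $\bar U(T_*)$. Equip $\Omega_0=\mathbb N_0\times[0,1]$ with the product of the weights $q_n$ and Lebesgue measure. For $t\in(T_*,T]$,
\[
k(t):=\sum_{n\ge0}q_n\int_0^1\K[Z_n^\omega](t)\,\D\omega\le E_0-g(t)+\delta(t)\le E_0 .
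\]
The function $k$ is nonnegative, and it is continuous by \eqref{f1} and dominated convergence. We add $\frac2d(E_0-k(t))\I$ to the stress of every $Z_n^\omega$ and keep the notation. The triples remain continuous subsolutions with $\vr>0$ and $R>0$ for $t>T_*$. The bounds \eqref{f1} persist, and now
\begin{equation}\label{bal}
\sum_{n\ge0}q_n\int_0^1\K[Z_n^\omega](t)\,\D\omega=E_0\qquad\text{for }t\in(T_*,T].
\end{equation}

\medskip\noindent\textbf{Step 3: convex integration.}
Fix $(n,\omega)$. Divide $(T_*,T]$ into intervals $[a,b]$ of length at most $h$ which accumulate only at $T_*$. On each of them apply Proposition~\ref{ci} to $Z_n^\omega=(\vr,\vm,S)$. The perturbation $\vv$ vanishes at $a$ and $b$, and it solves
\[
\partial_t\vv=\dv\big(S-\F(\vr,\vm+\vv)\big).
\]
By \eqref{f1} and the energy identity, the tensor in parentheses is bounded in $L^\infty_tL^1_x$ by $C$. Hence $\|\vv(t)\|\le C(b-a)$ on $[a,b]$. The pieces therefore form a weak solution which attains $\bar U(T_*)$ at time $T_*$.

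We prefix this solution by $\bar U$ on $[0,T_*]$ and take $h$ small. The result is a weak solution $U$ on $[0,T]$ with datum $U_0$ such that
\begin{equation}\label{prop}
\begin{gathered}
U=\bar U\text{ on }[0,T_*],\qquad\En(U(t))=\K[Z_n^\omega](t)\text{ for a.e.\ }t>T_*,\\
\sup_{t\le T}\En(U(t))\le C,\qquad\sup_{t\le T}\|U(t)-U_n(t)\|\le\ep .
\end{gathered}
\end{equation}
Here $U_n$ is the density-momentum pair of $Z_n$ for $n\ge1$, and is to be read as $\bar U$ for $n=0$.

\medskip\noindent\textbf{Step 4: measurable selection.}
Let $\mathcal X=C([0,T];H^{-3})$. For a continuous, positive semidefinite field $\Phi$, the functional $U\mapsto\iint\F(U):\Phi$ is lower semicontinuous on the closed set $\{U\in\mathcal X:\sup_t\En(U(t))\le C\}$. Every continuous symmetric field is a difference of two such fields. The weak formulation and the conditions \eqref{prop} can be tested against countably many functions. Consequently, the triples $(n,\omega,U)$ for which $U$ is a weak solution satisfying \eqref{prop} form a Borel subset of $\Omega_0\times\mathcal X$.

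By Step 3, all sections of this set are nonempty. The Jankov--von Neumann theorem \cite[Theorem 18.1]{Ke} gives a selection $(n,\omega)\mapsto U$ which is measurable for the completed $\sigma$-algebra. By \eqref{bal} and Fubini's theorem,
\[
\E\,\En(U(t))=E_0\quad\text{for a.e.\ }t\in[0,T].
\]
Lower semicontinuity and Fatou's lemma give $\E\,\En(U(t))\le E_0$ for every $t$. On the event $\{n=0\}$, which has probability $1-\ep$, we have $\sup_t\|U(t)-\bar U(t)\|\le\ep$. This proves both theorems for $K=0$.

\medskip\noindent\textbf{Step 5: the noise.}
Let $\tilde U$ be the random solution of the unforced system just constructed. On a product space, take $W$ independent of $\tilde U$. Let $\mathfrak F_t$ be the usual augmentation of $\sigma(\tilde U,\,W(\tau):\tau\le t)$. Then $U=\mathcal T_B\tilde U$ is a weak martingale solution. Its total momentum is $\int_{\T}\vm_0\,\D x+MB(t)$, so It\^o's formula turns \eqref{gal} into
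\[
\En(U(t))=\En(\tilde U(t))+\int_0^t\Big(\int_{\T}\vm\,\D x\Big)\cdot\D B+\tfrac12M|K|^2t .
\]
The last two terms depend only on $W$. Conditioning on $W$ gives \eqref{cond}, with equality for a.e.\ $t$. Taking expectations gives \eqref{mean}. \qed

\section{Weak--Strong Uniqueness Principle}\label{ws}

We prove Theorem~\ref{T3} by the relative energy method of Dafermos \cite{Da}, used in this setting in \cite{HKS}. Put $\tilde U=\mathcal T_B^{-1}U$. Its paths are weak solutions of the unforced system. By \eqref{gal} and \eqref{mean},
\[
\E\,\En(\tilde U(t))\le E_0\qquad\text{for all }t\in[0,T].
\]
Likewise, almost every path of $\mathcal T_B^{-1}(r,rV)$ solves the unforced system on $[0,\mathfrak t]$ and has positive density. By the equations, it is Lipschitz in $(t,x)$.

Fix a rational $t_0>0$ with $\mathbb P(\mathfrak t\ge t_0)>0$. One of these paths is then a deterministic Lipschitz solution $(\bar r,\bar r\bar V)$ on $[0,t_0]$ with datum $U_0$. Let $P(\vr)=\vr^\gamma/(\gamma-1)$ and $P(\vr|\bar r)=P(\vr)-P(\bar r)-P'(\bar r)(\vr-\bar r)$. For any weak solution $(\vr,\vm)$ of the unforced system with datum $U_0$, set
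\[
\mathcal R(t)=\int_{\T}\Big(\frac{|\vm-\vr\bar V|^2}{2\vr}+P(\vr|\bar r)\Big)\D x .
\]
We test the continuity equation with $\frac12|\bar V|^2-P'(\bar r)$ and the momentum equation with $\bar V$. This gives, for every $t\le t_0$,
\begin{align*}
\mathcal R(t)&=\En(\vr,\vm)(t)-E_0-\int_0^t\!\!\int_{\T}\Big(\frac{(\vm-\vr\bar V)\otimes(\vm-\vr\bar V)}{\vr}:\nabla\bar V+(\gamma-1)P(\vr|\bar r)\dv\bar V\Big)\D x\,\D\tau\\
&\le\En(\vr,\vm)(t)-E_0+L\int_0^t\mathcal R\,\D\tau .
\end{align*}
The constant $L$ depends only on $d$, $\gamma$ and $\|\nabla\bar V\|_{L^\infty}$, so it is deterministic.

We apply this inequality to the paths of $\tilde U$ and take expectations. We obtain $\E\mathcal R(t)\le L\int_0^t\E\mathcal R\,\D\tau$, and Gronwall's lemma gives $\E\mathcal R=0$. By continuity in time, $\tilde U=(\bar r,\bar r\bar V)$ on $[0,t_0]$ almost surely.

Lipschitz solutions conserve energy. The same inequality therefore shows that $\mathcal T_B^{-1}(r,rV)=(\bar r,\bar r\bar V)$ on $[0,t_0]$, almost surely on the event $\{\mathfrak t\ge t_0\}$. Letting $t_0$ run over the rationals, and using continuity at $\mathfrak t$, we conclude that $U=(r,rV)$ on $[0,\mathfrak t]$ almost surely. \qed

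\end{document}
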